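\documentclass[12pt,a4paper]{amsart}
\usepackage[centering, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Pav}{\overline{\PP}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lcm}{lcm}
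\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Uniform equidistribution of partial coverings]{Uniform equidistribution of partial coverings from closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nordentoft and Tan showed that the partial coverings attached to equidistributing closed geodesics on a fixed hyperbolic surface equidistribute weakly. We bound their distance to the uniform measure in total variation, linearly in the discrepancy of the geodesics. The bound allows cusps and is explicit in the surface. We also prove pointwise convergence and an asymptotic for the volume. For the closed geodesics of prime level $q$ in a genus of discriminant $D$, we prove equidistribution of the partial coverings in the level aspect with no restriction on the size of $q$. The range previously known, due to Humphries and Nordentoft, was $q\leq D^{1/36-\eps}$.
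\end{abstract}
\maketitle

\section{Introduction}
Many natural families of closed geodesics on a hyperbolic surface are known to equidistribute, among them the geodesics of bounded length \cite{Bowen} and the modular geodesics of a given discriminant \cite{Duke}, \cite{ELMV}. Duke--Imamo\={g}lu--T\'{o}th \cite{DIT} found a two-dimensional counterpart. Each modular geodesic bounds a natural hyperbolic orbifold, and these orbifolds equidistribute on the modular surface on average over a genus. Humphries--Nordentoft \cite{HN} extended the construction to prime level $q$. Using bounds for $L$-functions, they proved equidistribution with $q$ growing as a small power of the discriminant. Nordentoft--Tan \cite{NT} then defined \emph{partial coverings} for every cofinite Fuchsian group, and proved that they equidistribute weakly whenever the geodesics equidistribute in the unit tangent bundle. Their theorem has an error term only for compact surfaces, and it requires the group to be fixed, see \cite[Rem.\ 6.4, Rem.\ 6.7]{NT} and \cite[Rem.\ 1.8]{HN}.

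Our main result (Theorem \ref{thm:main}) removes both restrictions and replaces weak convergence by a sharp bound in total variation. On a fixed surface the convergence is moreover locally uniform (Theorem \ref{thm:pointwise}). In the arithmetic setting of \cite{HN} we show that the level may be arbitrarily large compared to the discriminant (Theorem \ref{thm:level}).

\subsection{Statement of results}
Let $\Gamma\leq G:=\PSL_2(\R)$ be discrete and cofinite, put $Y_\Gamma:=\Gamma\backslash\Hb$, and let $\vol(\Gamma)$ be its area with respect to $d\mu=y^{-2}dxdy$. A \emph{fundamental polygon} $\FF$ is an open, convex fundamental domain with finitely many sides. A \emph{collection} $\Cc$ is a non-empty finite family of oriented closed geodesics on $Y_\Gamma$, with repetitions allowed. We write $|\Cc|$ for its total length, $\mu_\Cc$ for its length measure on the unit tangent bundle $\Gamma\backslash G$, and $\widetilde{\Cc}$ for the family of all complete oriented geodesics in $\Hb$ lifting its members.

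Let $L_S$ denote the open half-plane to the left of an oriented geodesic $S$. The partial covering of \cite{NT} is the function
\begin{equation}\label{eq:P}
\PP(z)=\PP(\Cc,\FF)(z):=\#\{S\in\widetilde{\Cc}: S\cap\FF\neq\emptyset,\ z\in L_S\},\quad z\in\FF,
\end{equation}
viewed as a function almost everywhere on $Y_\Gamma$, see Section \ref{sec:PC}. We put
$$\vol(\PP\cap\BB):=\int_\BB\PP\,d\mu,\qquad \vol(\PP):=\int_{Y_\Gamma}\PP\,d\mu,\qquad \Pav:=\frac{\vol(\PP)}{\vol(\Gamma)}.$$
A sequence $\PP_n$ \emph{covers $Y_\Gamma$ evenly} if $\PP_n\,d\mu/\vol(\PP_n)$ converges weakly to $d\mu/\vol(\Gamma)$.

Our bound involves two quantities. Let $m$ be the Haar probability measure on $\Gamma\backslash G$. Let $\|\Psi\|_\BL$ be the maximum of $\|\Psi\|_\infty$ and the Lipschitz constant of $\Psi:\Gamma\backslash G\to\R$ in the Sasaki metric. The \emph{discrepancy} of $\Cc$ is
$$\delta(\Cc):=\sup_{\|\Psi\|_\BL\leq 1}\left|\frac{\mu_\Cc(\Psi)}{|\Cc|}-m(\Psi)\right|.$$
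By \cite[Thm.\ 11.3.3]{Dudley}, a sequence $\Cc_n$ equidistributes in $\Gamma\backslash G$ if and only if $\delta(\Cc_n)\to0$. The closely related Wasserstein distance is used for such purposes in \cite{KU}, \cite{Humphries}. The \emph{Poincar\'{e} constant} $\kappa(\FF)$ is the least number such that
\begin{equation}\label{eq:kappa}
\inf_{c\in\R}\int_\FF|u-c|\,d\mu\leq\kappa(\FF)\int_\FF|\nabla u|\,d\mu\quad\text{for all }u\in C^\infty(\FF).
\end{equation}
It is finite for every fundamental polygon (Lemma \ref{lem:finite}).

\begin{thm}\label{thm:main}
There are absolute constants $C,\delta_0>0$ with the following property. Let $\FF$ be a fundamental polygon for a discrete and cofinite subgroup $\Gamma\leq\PSL_2(\R)$, and let $\Cc$ be a collection with $\delta(\Cc)\leq\delta_0$. Then $\PP=\PP(\Cc,\FF)$ has positive volume, and for every measurable set $\BB\subset Y_\Gamma$
$$\left|\frac{\vol(\PP\cap\BB)}{\vol(\PP)}-\frac{\vol(\BB)}{\vol(\Gamma)}\right|\leq C\,\frac{1+\kappa(\FF)}{\vol(\Gamma)}\,\delta(\Cc).$$
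If $\FF$ is tiled by $\Gamma'$-translates of a fundamental polygon $\FF'$ of a discrete group $\Gamma'\geq\Gamma$, then the right-hand side is $O_{\Gamma',\FF'}(\delta(\Cc))$, independently of $\Gamma$ and $\FF$.
\end{thm}

\begin{remark}
For fixed $\Gamma$ and $\FF$ this contains \cite[Thm.\ 1.1]{NT}. The proof also shows that an error term $O_\Psi(E(n))$ for the geodesics, for bounded Lipschitz $\Psi$, gives the same error term for the partial coverings, for all bounded measurable test functions (Theorem \ref{thm:transfer}). Thus the effective part of \cite[Thm.\ 6.1]{NT} extends to surfaces with cusps.
\end{remark}

The second result concerns the individual values of $\PP$ and its volume. Part (ii) sharpens the bound $\vol(\PP(\Cc_n,\FF))\gg_\FF|\Cc_n|$ of \cite[Prop.\ 5.5]{NT}.

\begin{thm}\label{thm:pointwise}
Fix $\Gamma$ and $\FF$, and let $|\partial\FF|\in(0,\infty]$ be the perimeter of $\FF$.
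\begin{enumerate}[(i)]
\item Let $K\subset\Hb$ be compact. If $\delta(\Cc)\leq\delta_0$, then $\PP=\PP(\Cc,\FF)$ satisfies
$$\sup_{z\in K\cap\FF}|\PP(z)/\Pav-1|\ll_{\Gamma,\FF,K}\delta(\Cc)^{1/2}.$$
\item If $\Cc_1,\Cc_2,\ldots$ equidistribute in $\Gamma\backslash G$, then
$$\frac{\vol(\PP(\Cc_n,\FF))}{|\Cc_n|}\rightarrow\frac{|\partial\FF|}{2\pi},\quad\text{as }n\to\infty.$$
\end{enumerate}
\end{thm}

\begin{remark}
The linear rate in Theorem \ref{thm:main} is optimal for compact surfaces. On the other hand, much less than equidistribution of the geodesics is needed for an even covering. Section \ref{sec:sharp} treats both points, and gives a necessary and sufficient condition for compact polygons in general position.
\end{remark}

\subsubsection{Applications}
The two theorems apply to all the families in \cite[Sec.\ 7]{NT}. For example, \cite[Thm.\ 1.5]{HN} proves that the orbifolds of Duke--Imamo\={g}lu--T\'{o}th equidistribute in balls with fixed centre and radius $D^{-1/2+\eps}\leq R\leq1$. Theorem \ref{thm:pointwise}(i), together with \cite[Lem.\ 4.4, Thm.\ 7.3]{NT}, gives this for all $0<R\leq1$.

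Our principal application is to the level aspect. Let $D>1$ be a fundamental discriminant and $q$ an odd prime which splits in $\Q(\sqrt D)$. Each narrow ideal class $A\in\Cl_D^+$ determines an oriented closed geodesic $\CC_A(q)$ on $Y_0(q):=\Gamma_0(q)\backslash\Hb$. Let $\HH(R)\subset\Hb$ be the closed convex hull of $\infty$ and the fractions in $[0,1]$ with denominator at most $R$. Let $\FF_q$ be a special polygon for $\Gamma_0(q)$, in the sense of Kulkarni \cite{Kulkarni}, such that
\begin{equation}\label{eq:Fq}
\HH(\sqrt q)\subset\overline{\FF_q}\subset\HH(2\sqrt q).
\end{equation}
The polygons constructed by Doan--Kim--Lang--Tan \cite[Thm.\ 3.1]{DKLT} have this property for every prime $q$. Indeed, they arise from $\HH(\sqrt q)$ by attaching to some of its sides the adjacent Farey triangle or one third of it. Below, $\TT$ denotes any $\PSL_2(\Z)$-translate of the standard fundamental domain $\{|\Re z|\leq\frac12,|z|\geq1\}$, projected to $Y_0(q)$. It has area $\pi/3$, which is a proportion $1/(q+1)$ of the surface.

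\begin{thm}\label{thm:level}
Let $\mathfrak g\subset\Cl_D^+$ be a genus, let $\Cc=\{\CC_A(q):A\in\mathfrak g\}$, and put $\PP=\PP(\Cc,\FF_q)$.
\begin{enumerate}[(i)]
\item If $D$ exceeds an absolute constant then, uniformly in $q$, $\mathfrak g$ and $\TT$,
$$\int_\TT|\PP/\Pav-1|\,d\mu\ll\frac{(\log\log D)^2}{\log D}.$$
\item Let $\eta,\eps>0$. If $q\geq D^\eta$ and $D$ is large in terms of $\eta$ and $\eps$, then
$$\sup_{z\in\FF_q}|\PP(z)/\Pav-1|\leq D^\eps\left(q^{-2/3}+D^{-1/2}\right).$$
\end{enumerate}
\end{thm}

The supremum in (ii) is over the whole surface, cusps included. Let $\FF_A(q)$ be the fundamental domain of the orbifold which Humphries--Nordentoft attach to $A$ and the polygon $\FF_q$, projected to $Y_0(q)$ with multiplicity.

\begin{cor}\label{cor:HN}
As $D\to\infty$, uniformly in $\mathfrak g$, in $\TT$ and in all odd primes $q$ split in $\Q(\sqrt D)$,
$$(q+1)\,\frac{\sum_{A\in\mathfrak g}\vol(\FF_A(q)\cap\TT)}{\sum_{A\in\mathfrak g}\vol(\FF_A(q))}\rightarrow1.$$
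\end{cor}

\begin{remark}
In \cite[Thm.\ 1.2]{HN} this asymptotic is proved for squarefree $D$ and $q\leq D^{1/36-\eps}$, and under the generalized Lindel\"{o}f hypothesis for $q\leq D^{1/12-\eps}$. Our proof does not use that result, nor any equidistribution of the geodesics. For large $q$ their total length is in fact far smaller than the area of $Y_0(q)$. We use Siegel's theorem, so the constants in Theorem \ref{thm:level} are ineffective.
\end{remark}

\subsection{Idea of proof}
As in \cite[Lem.\ 2]{DIT} and \cite[Lem.\ 6.3]{NT}, we start from Stokes' theorem. We apply it only to $1$-forms $\omega$ of compact support inside $\FF$, for which $\int\PP\,d\omega=\int_\Cc\omega$. No term from $\partial\FF$ or from the cusps then appears. By duality, any bounded function of mean zero is a weak limit of such $d\omega$, with $\omega$ bounded in terms of $\kappa(\FF)$. We have no control over the other derivatives of $\omega$. However, its integral over a unit geodesic segment is a Lipschitz function of the segment as soon as $\omega$ and $d\omega$ are bounded. This is the principle behind Whitney's flat norm \cite{Whitney}, and it turns every bounded test function on $Y_\Gamma$ into a Lipschitz test function on $\Gamma\backslash G$. It remains to show that $\Pav\gg|\Cc|$ with an absolute constant. We do so by finding many short chords of $\FF$ with a quarter of the polygon on their left.

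For Theorem \ref{thm:level} we need no cancellation. The difference $\PP(z)-\PP(w)$ is at most the number of lifts crossing the segment from $z$ to $w$, and the level structure makes this number much smaller than $D^{1/2}$. On the other hand $\PP\gg D^{1/2-\eps}$ near the cusp $\infty$, however large $q$ is. For small $q$ we use instead that excursions into the cusp $0$ make $\Pav$ larger than $|\Cc|$ by almost a logarithm.

\section{Background}
\subsection{The unit tangent bundle}
We identify $G$ with the unit tangent bundle of $\Hb$, with base point map $p:G\to\Hb$ and geodesic flow $g\mapsto ga_t$. Let $S_g$ be the oriented geodesic tangent to $g$. A unit vector for the Sasaki metric at $g$ corresponds to a Jacobi field $J$ along $S_g$ with $J'(0)\perp S_g$ and $|J(0)|^2+|J'(0)|^2=1$. In curvature $-1$ such a field satisfies $|J(t)|\leq e^{|t|}$. Hence
\begin{equation}\label{eq:Jacobi}
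g\mapsto p(ga_t)\quad\text{is $e^{|t|}$-Lipschitz.}
\end{equation}
Norms of differential forms are taken in the hyperbolic metric, and we identify a $2$-form $\phi\,d\mu$ with the function $\phi$.

\begin{lemma}\label{lem:flat}
Let $\omega$ be a smooth, real, $\Gamma$-invariant $1$-form on $\Hb$ with $\omega$ and $d\omega$ bounded. Let $\Psi_\omega(g)$ be the integral of $\omega$ along $t\mapsto p(ga_t)$, $0\leq t\leq1$. Then
$$\|\Psi_\omega\|_\infty\leq\|\omega\|_\infty,\qquad\|\Psi_\omega\|_\BL\leq4\|\omega\|_\infty+2\|d\omega\|_\infty,\qquad m(\Psi_\omega)=0,$$
and $\mu_\Cc(\Psi_\omega)=\int_\Cc\omega$ for every collection $\Cc$.
\end{lemma}
\begin{proof}
The first bound is clear. Let $(g_s)_{0\leq s\leq\ell}$ be a unit speed path in $G$, and apply Stokes' theorem to $(s,t)\mapsto p(g_sa_t)$ on $[0,\ell]\times[0,1]$. By (\ref{eq:Jacobi}) the sides $t=0$ and $t=1$ have lengths at most $\ell$ and $e\ell$, and the Jacobian is at most $e^t$. Therefore
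$$|\Psi_\omega(g_\ell)-\Psi_\omega(g_0)|\leq(1+e)\ell\|\omega\|_\infty+(e-1)\ell\|d\omega\|_\infty.$$
Now view $\omega$ as a function on $\Gamma\backslash G$. It has the same integral as $\Psi_\omega$ against any finite flow-invariant measure. For $\mu_\Cc$ this integral is $\int_\Cc\omega$. For $m$ it vanishes, since $\omega$ is odd on each circle $p^{-1}(z)$.
\end{proof}

\subsection{The space of geodesics}
It is convenient to regard $\widetilde{\Cc}$ as a measure on the space $\GG$ of oriented geodesics of $\Hb$, that is, as a geodesic current \cite{Bonahon}. Choosing smoothly an origin on each geodesic identifies $G$ with $\GG\times\R$. The Liouville measure $\lambda$ on $\GG$ is defined by $d\lambda\,dt=d\mu\,d\theta$, where $\theta\in[0,2\pi)$ is the direction of a unit vector. It is invariant under reversal of orientation. For a convex polygon or disc $\Omega$, Crofton's formula \cite{Santalo} states that
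\begin{equation}\label{eq:Crofton}
\lambda(\{S:S\cap\Omega\neq\emptyset\})=2|\partial\Omega|.
\end{equation}
Fix any Riemannian metric on $\GG$.

\begin{lemma}\label{lem:current}
If $F$ is a Lipschitz function supported in a compact set $\mathcal K\subset\GG$, then
$$\frac1{|\Cc|}\sum_{S\in\widetilde{\Cc}}F(S)=\frac{1}{2\pi\vol(\Gamma)}\int_\GG F\,d\lambda+O_{\Gamma,\mathcal K}\big(\|F\|_\BL\,\delta(\Cc)\big).$$
\end{lemma}
\begin{proof}
Fix $h\in C_c^\infty(\R)$ with integral $1$. Put $\psi(S,t)=F(S)h(t)$ and $\Psi(g)=\sum_{\gamma\in\Gamma}\psi(\gamma g)$. Locally the sum has $O_{\Gamma,\mathcal K}(1)$ non-zero terms, so $\|\Psi\|_\BL\ll_{\Gamma,\mathcal K}\|F\|_\BL$. By unfolding, the left-hand side is $\mu_\Cc(\Psi)/|\Cc|$ and the main term is $m(\Psi)$.
\end{proof}

\subsection{Functions of bounded variation}\label{sec:BV}
For an open set $\Omega\subset\Hb$, let $\mathcal D(\Omega)$ be the space of smooth real $1$-forms with compact support in $\Omega$. The \emph{variation} of a distribution $u$ on $\Omega$ is
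$$|\nabla u|(\Omega):=\sup\left\{\int u\,d\omega:\omega\in\mathcal D(\Omega),\ \|\omega\|_\infty\leq1\right\}.$$
We use the following standard facts, see \cite[Ch.\ 3]{AFP}. If the variation is finite, then $u$ is a locally integrable function and $|\nabla u|$ is a measure. Moreover there are smooth $u_k$ with $\|u_k-u\|_{L^1(\Omega)}\to0$ and $\int_\Omega|\nabla u_k|\,d\mu\to|\nabla u|(\Omega)$. Thus (\ref{eq:kappa}), which defines $\kappa(\Omega)$ for any $\Omega$, extends to all $u$ of finite variation. Finally, $\kappa(\Omega)<\infty$ for every relatively compact, connected Lipschitz domain.

\section{Geometry of fundamental polygons}
\subsection{The Poincar\'{e} constant}
\begin{lemma}\label{lem:finite}
Let $\Omega$ be a simple hyperbolic polygon of finite area with finitely many sides, not necessarily convex. Then $\kappa(\Omega)<\infty$.
\end{lemma}
\begin{proof}
Choose disjoint neighbourhoods of the ideal vertices, each isometric to a half-strip $\{0<x<1,\ y>Y\}$. Removing their parts $y\geq2Y$ leaves a relatively compact, connected Lipschitz domain $\Omega'$. Let $u$ be smooth and $c\in\R$. In a half-strip we have, for $Y<y_0<2Y\leq y$,
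$$|u(x,y)-c|\leq|u(x,y_0)-c|+\int_Y^y|\partial_tu(x,t)|\,dt.$$
Integrate against $dy/y^2$, and average over $y_0$ against the probability measure $2Y\,dy_0/y_0^2$. This gives
$$\int_{2Y}^\infty|u-c|\frac{dy}{y^2}\leq\int_Y^{2Y}|u-c|\frac{dy}{y^2}+\int_Y^\infty|y\,\partial_yu|\frac{dy}{y^2}.$$
Since $|y\,\partial_yu|\leq|\nabla u|$, integration in $x$ yields $\kappa(\Omega)\leq2\kappa(\Omega')+1$.
\end{proof}

\begin{lemma}\label{lem:tiles}
Suppose that $\FF$ is tiled by $\Gamma'$-translates $T_1,\ldots,T_k$ of a fundamental polygon $\FF'$ of $\Gamma'$. If $u$ has finite variation on $\FF$ and mean value $\overline u$, then
$$\int_{T_j}|u-\overline u|\,d\mu\ll_{\Gamma',\FF'}|\nabla u|(\FF),\quad j=1,\ldots,k.$$
In particular $\kappa(\FF)\ll_{\Gamma',\FF'}\vol(\Gamma)$.
\end{lemma}
\begin{proof}
Let $c_j$ be the mean of $u$ on $T_j$. Lemma \ref{lem:finite} gives $\int_{T_j}|u-c_j|\,d\mu\ll|\nabla u|(T_j)$. Call two tiles adjacent if they share a segment of positive length, and in that case let $\Omega_{ij}\subset\FF$ be the interior of $\overline{T_i}\cup\overline{T_j}$. Up to isometry the $\Omega_{ij}$ belong to a finite list depending on $(\Gamma',\FF')$. So Lemma \ref{lem:finite} also gives $|c_i-c_j|\ll|\nabla u|(\Omega_{ij})$.

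Any two tiles are joined by a chain of distinct, successively adjacent tiles. No point lies in more than two of the sets $\Omega_{ij}$ along such a chain. Hence $|c_i-c_j|\ll|\nabla u|(\FF)$ for all $i,j$. As $\overline u$ is the average of the $c_i$, the first claim follows. Summing over $j$ gives the second.
\end{proof}

The next lemma takes the place of the construction of antiderivatives in \cite[Sec.\ 6.2]{NT}. It is a form of the continuous max-flow min-cut duality, cf.\ \cite{Strang}.

\begin{lemma}\label{lem:dual}
Let $\phi:\FF\to[-1,1]$ be measurable with $\int_\FF\phi\,d\mu=0$. Then there are $\omega_j\in\mathcal D(\FF)$ with $\|\omega_j\|_\infty\leq\kappa(\FF)$ and $\|d\omega_j\|_\infty\leq1$, such that $\int u\,d\omega_j\to\int u\phi\,d\mu$ for all $u\in L^1(\FF)$.
\end{lemma}
\begin{proof}
Write $\kappa=\kappa(\FF)$ and let $\mathcal W\subset\mathcal D(\FF)$ be the convex set of forms satisfying the two bounds. Given $u\in L^1(\FF)$, put $M=\sup_{\omega\in\mathcal W}\int u\,d\omega$. The map $\omega\mapsto(d\omega,\omega/\kappa)$ embeds $\mathcal D(\FF)$ in the space of pairs of a continuous function and a continuous $1$-form, both vanishing at infinity in $\FF$. For the maximum norm on this space, the functional $\omega\mapsto\int u\,d\omega$ has norm $M$. By the theorems of Hahn--Banach and Riesz, there are a signed measure $\sigma$ and a vector-valued measure $\tau$ on $\FF$ with $\|\sigma\|+\|\tau\|\leq M$ and
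$$\int u\,d\omega=\langle\sigma,d\omega\rangle+\kappa^{-1}\langle\tau,\omega\rangle,\quad\omega\in\mathcal D(\FF).$$
Thus the distribution $v=u-\sigma$ has variation at most $\|\tau\|/\kappa$. By Section \ref{sec:BV} it is a function, and $\inf_c\|v-c\|_1\leq\|\tau\|$. Since $\|u-v\|_1=\|\sigma\|$, we obtain
$$\int u\phi\,d\mu\leq\inf_c\|u-c\|_1\leq\|\sigma\|+\|\tau\|\leq\sup_{\omega\in\mathcal W}\int u\,d\omega.$$
This holds for all $u\in L^1(\FF)$. By the separation theorem, $\phi$ lies in the weak-$*$ closure of $d\mathcal W$ in the unit ball of $L^\infty(\FF)$. That ball is weak-$*$ metrizable, so $\phi$ is the limit of a sequence in $d\mathcal W$.
\end{proof}

\subsection{The boundary of a fundamental polygon}
We recall Siegel's bound $\vol(\Gamma)\geq\pi/21$, see \cite[Sec.\ 10.4]{Beardon}. We identify $\Gamma\backslash G$ with $p^{-1}(\FF)$ up to an $m$-null set.

\begin{lemma}\label{lem:boundary}
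There are absolute constants $0<\beta<1$ and $T>0$ such that, for all $\Gamma$ and $\FF$, each of the sets
$$\{g\in p^{-1}(\FF):\dist(p(g),\partial\FF)<\beta\},\qquad\{g\in p^{-1}(\FF):p(ga_{\pm T})\in\FF\}$$
has $m$-measure at most $1/10$.
\end{lemma}
\begin{proof}
Let $k$ be the number of \emph{corners} of $\FF$, meaning ideal vertices and vertices with angle less than $\pi$. For $v\in\partial\FF\cap\Hb$, the angles of $\FF$ at the points of $\Gamma v$ add up to $2\pi/|\Gamma_v|$, see \cite[Sec.\ 9.3]{Beardon}. Boundary points other than corners contribute $\pi$ each. So if $\Gamma v$ contains $j\geq1$ corners, their angles add up to $2\pi/n$ for some integer $n\geq1$. This sum is less than $j\pi$, so $jn\geq3$, and the average of these angles is at most $2\pi/3$. By Gauss--Bonnet, $k\pi/3\leq\vol(\Gamma)+2\pi$. Hence $k\ll\vol(\Gamma)$.

Cut $\FF$ into $k-2$ triangles. A triangle with a marked side is contained in an ideal triangle, one of whose sides contains the marked one. Let $f(\beta)$ be the area of the part of an ideal triangle within distance $\beta$ of a given side. The first set then has measure at most $3kf(\beta)/\vol(\Gamma)\ll f(\beta)$, and $f(\beta)\to0$ as $\beta\to0$.

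The other two sets have measure $\langle M_T\mathbf 1_\FF,\mathbf 1_\FF\rangle/\vol(\Gamma)$, where $M_T$ is the operator on $L^2(\Hb)$ which averages over circles of radius $T$. This averaging is symmetric and preserves positivity, and it multiplies the function $y^{1/2}$ by
$$\Xi(T)=\frac1{2\pi}\int_0^{2\pi}(\cosh T+\sinh T\cos\theta)^{-1/2}d\theta\ll(1+T)e^{-T/2}.$$
Schur's test gives $\|M_T\|\leq\Xi(T)$, and it suffices to take $T$ large.
\end{proof}

\section{Partial coverings as counting functions}\label{sec:PC}
Let $\CC$ be an oriented closed geodesic, $S\subset\Hb$ a complete lift, and $\Gamma_S$ the cyclic stabilizer of $S$ with its orientation. In \cite[Sec.\ 4]{NT} one lists the tiles $\gamma_i\FF$ crossed by one period of $S$, that is, the tiles meeting $S$ modulo $\Gamma_S$. The partial covering is the sum of the projections of the polygons $L_S\cap\gamma_i\FF$. The geodesics $\gamma_i^{-1}S$ run exactly once through the lifts of $\CC$ meeting $\FF$. Translating the $i$-th polygon by $\gamma_i^{-1}$, we see that this definition agrees almost everywhere with (\ref{eq:P}). In particular
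\begin{equation}\label{eq:volume}
\vol(\PP)=\sum_{S\in\widetilde{\Cc}}\alpha(S),\qquad\alpha(S):=\begin{cases}\vol(L_S\cap\FF)&\text{if }S\cap\FF\neq\emptyset,\\0&\text{otherwise.}\end{cases}
\end{equation}
We extend each $\omega\in\mathcal D(\FF)$ to a $\Gamma$-invariant form on $\Hb$. The translates of $\FF$ are disjoint, so this changes neither $\|\omega\|_\infty$ nor $\|d\omega\|_\infty$.

\begin{lemma}[Cf.\ {\cite[Lem.\ 2]{DIT}, \cite[Lem.\ 6.3]{NT}}]\label{lem:Stokes}
For $\omega\in\mathcal D(\FF)$ and $z,w\in\FF$ we have
$$\int_\FF\PP\,d\omega=\int_\Cc\omega,\qquad\PP(z)-\PP(w)=\sum_{S\in\widetilde{\Cc}}\big(\mathbf 1_{L_S}(z)-\mathbf 1_{L_S}(w)\big).$$
In particular $|\nabla\PP|(\FF)\leq|\Cc|$.
\end{lemma}
\begin{proof}
Stokes' theorem gives $\int_{L_S\cap\FF}d\omega=\int_{S\cap\FF}\omega$. The chords $S\cap\FF$ make up the part of $\Cc$ off the image of $\partial\FF$, so summing over them gives the first identity. The second holds because a geodesic missing $\FF$ has $z$ and $w$ on the same side.
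\end{proof}

\section{Volumes of partial coverings}
\subsection{A uniform lower bound}
\begin{prop}\label{prop:vol}
There are absolute constants $c_0>0$ and $0<\delta_0<1$ such that $\delta(\Cc)\leq\delta_0$ implies
$$\vol(\PP(\Cc,\FF))\geq c_0\vol(\Gamma)\,|\Cc|.$$
\end{prop}
\begin{proof}
Put $V=\vol(\Gamma)$ and take $\beta,T$ from Lemma \ref{lem:boundary}. Let $U_0$ be the set of $g\in p^{-1}(\FF)$ such that both points $p(ga_{\pm T})$ lie outside $\FF$, and all three points $p(g),p(ga_{\pm T})$ have distance at least $\beta$ from $\Gamma\partial\FF$. By that lemma and the flow invariance of $m$, we have $m(U_0)\geq1-5/10$. The set $U_0$ is invariant under reversal of direction, which replaces $\alpha(S_g)$ by $V-\alpha(S_g)$. Hence
$$U:=\{g\in U_0:\alpha(S_g)\geq V/2\}\quad\text{satisfies}\quad m(U)\geq1/4.$$

Fix $r>0$ with $e^Tr\leq\beta$ and $2Te^Tr\leq\pi/84$. Let $g'\in G$ be joined to some $g\in U$ by a path $(g_s)$ of length less than $r$. By (\ref{eq:Jacobi}), $p(g_s)\in\FF$ and $p(g_sa_{\pm T})\notin\FF$ for all $s$. By convexity, the chord $S_{g_s}\cap\FF$ is contained in $\{p(g_sa_t):|t|\leq T\}$. A point of $\FF$ which lies in $L_{S_g}$ but not in $L_{S_{g'}}$ lies on one of these chords. By (\ref{eq:Jacobi}) the chords sweep out an area at most $2Te^Tr\leq V/4$. Thus $p(g')\in\FF$, the chord through $g'$ has length at most $2T$, and $\alpha(S_{g'})\geq V/4$.

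The function $\Psi(g)=\max(0,1-\dist(g,\Gamma U)/r)$ on $\Gamma\backslash G$ has $\|\Psi\|_\BL\leq1/r$ and $m(\Psi)\geq1/4$. If $\delta(\Cc)\leq\delta_0:=r/8$, we conclude from the above and (\ref{eq:volume}) that
$$\frac{|\Cc|}{8}\leq\mu_\Cc(\Psi)\leq2T\,\#\{S\in\widetilde{\Cc}:\alpha(S)\geq V/4\}\leq\frac{8T}{V}\vol(\PP).$$
This is the claim with $c_0=1/(64T)$.
\end{proof}

\subsection{The asymptotic volume}
\begin{proof}[Proof of Theorem \ref{thm:pointwise}(ii)]
By Lemma \ref{lem:current}, the counting measures of $\widetilde{\Cc}_n$ divided by $|\Cc_n|$ converge vaguely to $\lambda/(2\pi\vol(\Gamma))$. Pairing each geodesic with its reverse and using (\ref{eq:Crofton}), we find
$$\frac{1}{2\pi\vol(\Gamma)}\int_\GG\alpha\,d\lambda=\frac{|\partial\FF|}{2\pi}.$$
The function $\alpha\geq0$ is continuous on the open set of geodesics meeting $\FF$ and vanishes elsewhere. It is therefore lower semicontinuous, and (\ref{eq:volume}) gives $\liminf\vol(\PP(\Cc_n,\FF))/|\Cc_n|\geq|\partial\FF|/2\pi$. This settles the case $|\partial\FF|=\infty$. Otherwise $\overline\FF$ is compact. Then $\alpha$ is bounded, compactly supported, and continuous outside the $\lambda$-null set of geodesics through a corner, so its integrals converge.
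\end{proof}

\section{Equidistribution}
\subsection{From partial coverings to geodesics}
The following identity holds for every collection, with no equidistribution hypothesis.

\begin{thm}\label{thm:transfer}
Let $\phi:Y_\Gamma\to[-1,1]$ be measurable with mean zero. There is a function $\Psi:\Gamma\backslash G\to\R$ with
$$m(\Psi)=0,\qquad\|\Psi\|_\infty\leq\kappa(\FF),\qquad\|\Psi\|_\BL\leq4\kappa(\FF)+2,$$
such that $\int_{Y_\Gamma}\phi\,\PP(\Cc,\FF)\,d\mu=\mu_\Cc(\Psi)$ for all collections $\Cc$.
\end{thm}
\begin{proof}
Take $\omega_j$ from Lemma \ref{lem:dual}. By Lemma \ref{lem:flat} the functions $\Psi_{\omega_j}$ have the three displayed properties. By Arzel\`{a}--Ascoli a subsequence converges locally uniformly to a function $\Psi$. The limit satisfies the same bounds, and $m(\Psi)=0$ by dominated convergence. Along this subsequence, Lemmas \ref{lem:Stokes} and \ref{lem:flat} give
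\[\int_\FF\phi\,\PP\,d\mu=\lim_j\int_\FF\PP\,d\omega_j=\lim_j\mu_\Cc(\Psi_{\omega_j})=\mu_\Cc(\Psi).\qedhere\]
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:transfer} with $\phi=\mathbf 1_\BB-\vol(\BB)/\vol(\Gamma)$ gives
\begin{equation}\label{eq:key}
\left|\vol(\PP\cap\BB)-\Pav\vol(\BB)\right|\leq|\Cc|\min\big\{(4\kappa(\FF)+2)\,\delta(\Cc),\ \kappa(\FF)\big\}.
\end{equation}
Divide by $\vol(\PP)$ and apply Proposition \ref{prop:vol}. The last assertion follows from Lemma \ref{lem:tiles} and $\vol(\Gamma)\geq\pi/21$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}(i)]
Enlarging $K$, we may assume that it contains a disc $\BB_0\subset\FF$. Let $z,w\in K\cap\FF$ and put $F(S)=\mathbf 1_{L_S}(z)-\mathbf 1_{L_S}(w)$. Reversal of orientation changes the sign of $F$ almost everywhere, so $\int F\,d\lambda=0$. Let $s_z(S)$ be the signed distance from $S$ to $z$, taken positive for $z\in L_S$. It is smooth in $(z,S)$. With $r=\delta(\Cc)^{1/2}<1$ and $H(t)=\min(1,\max(0,t))$, put
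$$F^+=H(1+s_z/r)-H(s_w/r),\qquad F^-=H(s_z/r)-H(1+s_w/r).$$
Then $F^-\leq F\leq F^+$. Both functions vanish unless $S$ comes within distance $1$ of the segment $[z,w]$. So they are supported in a compact set depending only on $K$, and $\|F^\pm\|_\BL\ll_K1/r$. By (\ref{eq:Crofton}) applied to discs of radius $r$, we have $\int(F^+-F^-)\,d\lambda\ll r$. Lemmas \ref{lem:Stokes} and \ref{lem:current} now give
$$|\PP(z)-\PP(w)|\ll\big(r+\delta(\Cc)/r\big)|\Cc|\ll\delta(\Cc)^{1/2}|\Cc|.$$
By (\ref{eq:key}) the mean of $\PP(w)$ over $w\in\BB_0$ is $\Pav+O(\delta(\Cc)|\Cc|)$. Finally $\Pav\geq c_0|\Cc|$ by Proposition \ref{prop:vol}.
\end{proof}

\subsection{Sharpness and a converse}\label{sec:sharp}
The second bound in (\ref{eq:key}) shows that $\PP(\Cc_n,\FF)$ covers $Y_\Gamma$ evenly whenever $\vol(\PP(\Cc_n,\FF))/|\Cc_n|\to\infty$, regardless of how the geodesics are distributed. When $\Gamma$ has cusps, equidistribution implies this condition by Theorem \ref{thm:pointwise}(ii).

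Now let $\Gamma$ be co-compact. A lift meeting $\FF$ spends at least unit time in a fixed compact neighbourhood of $\overline\FF$, so
\begin{equation}\label{eq:upper}
\|\PP(\Cc,\FF)\|_\infty\ll_{\Gamma,\FF}|\Cc|.
\end{equation}
Fix a geodesic $\CC$ whose partial covering is not constant, as in \cite[Ex.\ 4.3]{NT}. For small $t>0$, Bowen's theorem \cite{Bowen} provides arbitrarily long collections with discrepancy at most $t$ which are invariant under reversal. Their partial coverings are constant almost everywhere. Add copies of $\CC$ until they make up a proportion $\asymp t$ of the length. The new collection has discrepancy $O(t)$. By (\ref{eq:upper}), the left-hand side in Theorem \ref{thm:main} is $\gg t$ for the set $\BB$ on which $\PP(\CC,\FF)$ exceeds its mean. So the linear rate cannot be improved.

\begin{prop}
Let $\Gamma$ be co-compact, and suppose that no edge of $\FF$ lies on the axis of a hyperbolic element of $\Gamma$. Then $\PP(\Cc_n,\FF)$ covers $Y_\Gamma$ evenly if and only if $\int_{\Cc_n}\omega=o(|\Cc_n|)$ for every smooth $\Gamma$-invariant $1$-form $\omega$.
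\end{prop}
\begin{proof}
Put $\PP_n=\PP(\Cc_n,\FF)$. It suffices to prove the equivalence along subsequences on which $\mu_{\Cc_n}/|\Cc_n|$ converges to a flow-invariant probability measure $\nu$. The finitely many orbits which contain an edge are not periodic, hence $\nu$-null. Every other orbit spends zero time over $\Gamma\partial\FF$. So $\nu$ is carried by $p^{-1}(\FF)$.

In particular $\Cc_n$ spends a positive proportion of its time in a fixed compact subset of $\FF$. A chord meeting this subset has bounded length and $\alpha\gg1$. Together with (\ref{eq:upper}), this shows that $\Pav_n\asymp|\Cc_n|$ and that $\PP_n/\Pav_n$ is bounded in $L^\infty(\FF)$. Thus $\PP_n$ covers evenly if and only if all weak-$*$ limit points of $\PP_n/\Pav_n$ are constant. Equivalently, $\int\PP_n\,d\omega=o(|\Cc_n|)$ for all $\omega\in\mathcal D(\FF)$. By Lemma \ref{lem:Stokes} this says that $\nu(\omega)=0$ for $\omega\in\mathcal D(\FF)$. Multiplying by cut-off functions which increase to $\mathbf 1_\FF$, we see that this is equivalent to $\nu(\omega)=0$ for all smooth invariant $\omega$.
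\end{proof}

\section{Applications to the level aspect}
In this section $\Gamma=\Gamma_0(q)$ and $\FF=\FF_q$, and $\Cc$ and $\PP$ are as in Theorem \ref{thm:level}. No implied constant depends on $q$. Besides (\ref{eq:Fq}) we use one property of special polygons: they are tiled by $\PSL_2(\Z)$-translates of the triangle $\FF_0$ with vertices $0,e^{\pi i/3},\infty$, which is a fundamental polygon for $\PSL_2(\Z)$.

\subsection{Heegner forms and genera}
We recall the description of $\Cc$ by quadratic forms, see \cite[Sec.\ 2]{HN}. Write $[a,b,c]$ for $aX^2+bXY+cY^2$. For a form $Q$ of discriminant $D$, let $S_Q$ be the geodesic joining the roots of $Q(x,1)$. We orient it so that the boundary points $u/v$ with $Q(u,v)>0$ lie on its left. For $Q=[a,b,c]$ it is a half-circle of radius $\sqrt D/(2|a|)$. There is a residue class $r$ modulo $2q$ with $r^2\equiv D\pmod{4q}$, and a genus of forms which we again call $\mathfrak g$, such that $\widetilde{\Cc}$ consists of the geodesics $S_Q$, each taken once, for $Q$ in
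$$\QQ:=\{[qa,b,c]\in\mathfrak g:\ a,b,c\in\Z,\ b^2-4qac=D,\ b\equiv r\!\!\pmod{2q}\}.$$
The opposite convention for orientations replaces $Q$ by $-Q$. This only changes $r$ and $\mathfrak g$, which are arbitrary in what follows.

Let $g_D\ll_\eps D^\eps$ be the number of genera, and write $\chi_d$ for the Kronecker symbol $(\frac d\cdot)$. The class number formula and Siegel's theorem give
\begin{equation}\label{eq:length}
|\Cc|=2\sqrt D\,L(1,\chi_D)/g_D\gg_\eps D^{1/2-\eps}.
\end{equation}
The $g_D$ genus characters are indexed by the unordered factorizations $D=D_1D_2$ into fundamental discriminants, where $D_1=1$ is allowed. On a form representing an integer $k$ coprime to $D$, such a character takes the value $\chi_{D_1}(k)=\chi_{D_2}(k)$. We say that an integer $k$ with $\chi_D(k)=1$ \emph{belongs to} $\mathfrak g$ if these values agree with those on $\mathfrak g$. Every form of discriminant $D$ representing $k$ then lies in $\mathfrak g$.

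Let $k\in\{q,-1\}$, so that $\chi_D(k)=1$, and let $1\leq n_0\leq4D$ be an integer. If $n\geq1$ is squarefree and coprime to $2qDn_0$, and $kn$ belongs to $\mathfrak g$, let
$$\rho_k(n):=\prod_{\ell\mid n,\ \ell\text{ prime}}(1+\chi_D(\ell))$$
be the number of square roots of $D$ modulo $n$. Otherwise put $\rho_k(n)=0$. The next lemma is a standard consequence of subconvexity.

\begin{lemma}\label{lem:genus}
If $D$ exceeds an absolute constant and $D^{2/5}\leq X\leq D^{1/2}$, then
$$\sum_{X<n<2X}\rho_k(n)\gg\frac{X\,|\Cc|}{\sqrt D\,(\log\log D)^2}.$$
\end{lemma}
\begin{proof}
Put $N=2qDn_0$ if $q\leq D$. If $q>D$, coprimality to $q$ is automatic for $n<2X$, and we put $N=2Dn_0$. Thus $N\leq8D^3$. Insert a weight $h(n/X)$, where $0\leq h\leq1$ is a fixed non-zero smooth function supported in $[1,2]$. Detect the genus condition by averaging over the genus characters. Up to a sign, which is $+1$ for the trivial character, the factorization $D=D_1D_2$ leads to the Dirichlet series
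$$\prod_{\ell\nmid N}\left(1+\frac{\chi_{D_1}(\ell)+\chi_{D_2}(\ell)}{\ell^s}\right)=L(s,\chi_{D_1})L(s,\chi_{D_2})E(s).$$
The Euler factors of $E$ are $1+O(\ell^{-2\Re s})$ for $\ell\nmid N$, and $(1-\chi_{D_1}(\ell)\ell^{-s})(1-\chi_{D_2}(\ell)\ell^{-s})$ for $\ell\mid N$. So $E$ is holomorphic and $\ll_\eps D^\eps$ for $\Re s\geq\frac12+\eps$. For the trivial character, $E(1)\gg\prod_{\ell\mid N}(1-1/\ell)^2\gg(\log\log D)^{-2}$.

Apply Mellin inversion and shift the contour to $\Re s=\frac12+\eps$. On this line $L(s,\chi_{D_i})\ll_\eps|s|\,|D_i|^{3/16+\eps}$ by Burgess' bound \cite[Thm.\ 12.9]{IK} and Phragm\'{e}n--Lindel\"{o}f. The shifted integrals therefore contribute $\ll X^{1/2}D^{3/16+3\eps}\leq XD^{-1/80+3\eps}$. Only the trivial character gives a pole, and its residue contributes $\gg XL(1,\chi_D)E(1)/g_D$. By (\ref{eq:length}) this term dominates and has the required size.
\end{proof}

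\subsection{The oscillation of the partial covering}
We count lattice points on a quadric by covering them with few planes. This is a familiar device, used for caps on spheres in \cite{BR}. Put
$$M:=1+D^{1/2}q^{-2/3}.$$

\begin{lemma}\label{lem:ball}
A hyperbolic disc of radius $1$ meets $S_Q$ for $O_\eps(D^\eps M)$ forms $Q\in\QQ$.
\end{lemma}
\begin{proof}
Move the centre $z=x+iy$ of the disc into the standard fundamental domain by an element of $\SL_2(\Z)$, and transform the forms accordingly. The forms to be counted become a set $\mathcal R\subset\Z^3$ of forms of discriminant $D$. It lies in a coset of a lattice $\Lambda\subset\Z^3$ of index $2q^2$, and every element of $\Lambda$ has discriminant divisible by $q$. We may assume $\mathcal R\neq\emptyset$, so that $y\ll\sqrt D$.

For a real form $[a,b,c]$ of discriminant $D$, the distance $d$ from $i$ to its geodesic satisfies $\sinh d=|a+c|/\sqrt D$. Also $b^2+(a-c)^2=D+(a+c)^2$. So $d\leq1$ forces all coefficients to be at most $2\sqrt D$ in absolute value. Moving $z$ to $i$, we find for $[a,b,c]\in\mathcal R$ that
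\begin{equation}\label{eq:box}
|a|y\leq2\sqrt D,\qquad|2ax+b|\leq2\sqrt D,\qquad|ax^2+bx+c|/y\leq2\sqrt D.
\end{equation}
In particular $a,b,c\ll D$. The polar body of the parallelepiped (\ref{eq:box}) has volume $\asymp D^{-3/2}$, and the dual lattice of $\Lambda$ has covolume $\asymp q^{-2}$. By Minkowski's theorem there is a non-zero linear functional which is integral on $\Lambda$ and is $O(D^{1/2}q^{-2/3})$ on (\ref{eq:box}). Hence $\mathcal R$ is covered by $O(M)$ parallel planes.

Let $\langle[a,b,c],[a',b',c']\rangle=bb'-2ac'-2a'c$ be the bilinear form of the discriminant. A primitive isotropic vector has the shape $W=\pm(vX-uY)^2$ with $u,v$ coprime. For $Q\in\mathcal R$ we then have $\langle Q,W\rangle=\mp2Q(u,v)\neq0$, as $D$ is not a square. So the quadric $\langle Q,Q\rangle=D$ contains no rational line through a point of $\mathcal R$, and no three points of $\mathcal R$ are collinear. If each of our planes contains at most two points of $\mathcal R$, we are done. Otherwise three points span one of the planes. All the planes meeting $\mathcal R$ then have equations $\langle Q,R\rangle=j$, where $R$ is a fixed primitive form with coefficients $O(D^2)$ and $j\ll D^3$. Put $\Delta=\langle R,R\rangle$.

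Suppose that $\Delta\neq0$, and fix $j$. The vector $W=\Delta Q-jR$ lies in the non-degenerate binary lattice $R^\perp\cap\Z^3$, and $\langle W,W\rangle=\Delta(\Delta D-j^2)$. In a reduced basis of this lattice, the coefficients of the binary form and the coordinates of $W$ are $D^{O(1)}$. If $\Delta D\neq j^2$ there are $O_\eps(D^\eps)$ solutions. This follows from the divisor bound in $\Q$ or in a quadratic field, since only $O(\log D)$ units have height $D^{O(1)}$. If $\Delta D=j^2$, the solutions lie on at most two lines, so there are at most four. Summing over the planes proves the lemma in this case.

Suppose that $\Delta=0$. The planes are then $Q(u,v)=n$, for a fixed coprime pair $(u,v)$ and $O(M)$ integers $0<|n|\ll D^3$. After a further change of variables in $\SL_2(\Z)$, the forms on such a plane are $[n,b,c]$, and they are determined by $b$. The middle inequality of (\ref{eq:box}), for the new centre, confines $b$ to an interval of length $4\sqrt D$. The difference of two such forms has discriminant $(b-b')^2$, so $b$ lies in a single class modulo $q$. Also $b^2\equiv D\pmod{4n}$. As $D$ is fundamental, this leaves $O_\eps(D^\eps)$ classes modulo $n$. The quotient $\lcm(n,q)/q$ takes each value at most four times, and therefore
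\[\#\mathcal R\ll_\eps D^\eps\sum_n\left(1+\frac{\sqrt D}{\lcm(n,q)}\right)\ll D^\eps\left(M+\frac{\sqrt D\log D}{q}\right)\ll_\eps D^{2\eps}M.\qedhere\]
\end{proof}

No $S_Q$ with $Q\in\QQ$ rises above the height $\sqrt D/(2q)$. Above this height $\PP$ takes the constant value
$$\PP_\infty:=\#\{Q=[qa,b,c]\in\QQ:a>0,\ S_Q\cap\FF\neq\emptyset\}.$$

\begin{prop}\label{prop:osc}
For all $z\in\FF$ we have $\PP(z)=\PP_\infty+O_\eps(D^\eps M)$.
\end{prop}
\begin{proof}
The vertical ray from $z$ to $\infty$ lies in $\FF$. By Lemma \ref{lem:Stokes} it suffices to bound the number of $S_Q$ meeting it. We claim that any point $w=x+iy$ of $S_Q\cap\FF$ has $y\geq1/(4q\sqrt D)$. Granting this, all intersections with the ray lie on a segment of hyperbolic length at most $\log(2D)$, and we conclude by Lemma \ref{lem:ball}.

To prove the claim, put $R=2\sqrt q$ and suppose that $y<1/(R^2\sqrt D)$. The number $x$ lies between two consecutive Farey fractions $u/v$ and $u'/v'$ of order $R$, and we let $u/v$ be the nearer one. By (\ref{eq:Fq}), $w$ lies on or above the half-circle joining them. Thus
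$$y^2\geq|x-u/v|\,|x-u'/v'|\geq|x-u/v|/(2R^2).$$
Since $\sqrt D>2$, this gives $|x-u/v|\leq y$. Hence $y/|vw-u|^2\geq1/(2R^2y)>\sqrt D/2$. The left-hand side is the height of an $\SL_2(\Z)$-translate of $w$. That translate lies on the geodesic of an integral form of discriminant $D$, which has radius at most $\sqrt D/2$. This is a contradiction.
\end{proof}

\subsection{Lower bounds for the partial covering}
\begin{prop}\label{prop:cusp}
Let $0<\theta<1/10$. If $D$ is large in terms of $\theta$, then $\PP_\infty\geq D^{1/2-2\theta}$ for all $q$.
\end{prop}
\begin{proof}
Put $X=D^{1/2-\theta}$. Consider the lattice and the rectangle
$$\Lambda=\{(t,v)\in\Z^2:t\equiv rv\!\!\pmod{2q}\},\qquad\mathcal K=\{|t|\leq4X\sqrt q,\ |v|\leq4X\sqrt{q/D}\}.$$
The form $f(t,v)=(t^2-Dv^2)/(4q)$ is integral on $\Lambda$, and $|f|\leq4X^2\leq4D$ on $\mathcal K$. Call an integer $a\in(X,2X)$ \emph{exceptional} if $f$ takes a value $aj$ on $\Lambda\cap\mathcal K$, with $j$ an integer and $0<j<a$.

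We first show that if $Q=[qa,b,c]\in\QQ$ and $a\in(X,2X)$ is not exceptional, then a form with first coefficient $qa$ is counted by $\PP_\infty$. By Dirichlet's approximation theorem there are integers $u,v$ with $1\leq v\leq\sqrt q$ and $|u+vb/(2qa)|<1/\sqrt q$. Put $t=2qau+bv$. Then
$$(t,v)\in\Lambda,\qquad|t|<2a\sqrt q,\qquad f(t,v)=a\,Q(u,v).$$
Suppose that $Q(u,v)>0$. Then $Dv^2<t^2$, so $(t,v)\in\mathcal K$. Moreover $aQ(u,v)<t^2/(4q)<a^2$, so $a$ would be exceptional. Hence $Q(u,v)<0$. After a translation by an integer, which preserves $\QQ$ and $a$, we may assume $u/v\in[0,1]$. By (\ref{eq:Fq}), $u/v$ and $\infty$ are ideal vertices of $\FF$. They lie on opposite sides of $S_Q$, so $S_Q$ meets $\FF$.

Next we choose $n_0$ so that few squarefree integers coprime to $n_0$ are exceptional. Suppose that $\Lambda\cap\mathcal K$ contains two linearly independent vectors. Pick's theorem, applied to its convex hull, gives $\#(\Lambda\cap\mathcal K)\ll\operatorname{area}(\mathcal K)/q\ll X^2/\sqrt D$. By the divisor bound there are $O_\theta(XD^{-3\theta/4})$ exceptional integers, and we take $n_0=1$. We do the same if $\Lambda\cap\mathcal K=\{0\}$, when there are none. In the remaining case $\Lambda\cap\mathcal K$ consists of integer multiples of one of its non-zero elements $w_0$, and we take $n_0=|f(w_0)|\in[1,4D]$. An exceptional $a$ then satisfies $aj=d^2n_0$ for integers $d$ and $0<j<a$. If $a$ were squarefree and coprime to $n_0$, we would have $a\mid d$ and so $j\geq a$. Thus no such $a$ is exceptional.

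Now apply Lemma \ref{lem:genus} with $k=q$ and this $n_0$. By (\ref{eq:length}) and the divisor bound, there are $\gg_\theta XD^{-\theta/2}$ integers $a\in(X,2X)$ with $\rho_q(a)>0$. For large $D$, at least $XD^{-\theta}$ of them are not exceptional. For each of these, choose $b\equiv r\pmod{2q}$ with $b^2\equiv D\pmod a$. As $a$ is coprime to $2q$, we obtain a form $[qa,b,c]$ of discriminant $D$. It lies in $\QQ$ because $qa$ belongs to $\mathfrak g$. The first step now gives $\PP_\infty\geq XD^{-\theta}$.
\end{proof}

\begin{prop}\label{prop:small}
If $q\leq D^{1/30}$ and $D$ exceeds an absolute constant, then
$$\Pav\gg|\Cc|\,\frac{\log D}{(\log\log D)^2}.$$
\end{prop}
\begin{proof}
Take $k=-1$ and $n_0=1$, and let $D^{2/5}\leq n\leq D^{9/20}$ with $\rho_{-1}(n)>0$. There are $\rho_{-1}(n)$ classes $b$ modulo $2qn$ with $b\equiv r\pmod{2q}$ and $b^2\equiv D\pmod n$. For each class choose one form $Q=[qa,b,-n]\in\QQ$. The stabilizer of the cusp $0$ in $\Gamma$ preserves $n$ and the class of $b$, so the chosen forms are pairwise inequivalent under it. Since $Q(0,1)<0$, the cusp $0$ lies to the right of $S_Q$.

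Send $0$ to $\infty$ by $z\mapsto-1/z$. Above height $1$, the translates of $\FF_0$ are vertical half-strips. Hence so are the images of the tiles $\gamma\FF$, $\gamma\in\Gamma$, which have a vertex at $0$. These half-strips repeat with period $q$. Each period contains one of them for every ideal vertex of $\FF$ equivalent to $0$. By (\ref{eq:Fq}) these vertices include all Farey fractions of order $\sqrt q$, so a period contains $\gg q$ half-strips.

The image of $S_Q$ is a half-circle of radius $R=\sqrt D/(2n)$, and $R\geq8q$ for large $D$. So it crosses $\gg R$ half-strips entirely above height $R/2$. In each corresponding tile $\gamma\FF$, the part to the right of $S_Q$ is the part of the half-strip above the half-circle. It has area at most $2q/R\leq\vol(\Gamma)/2$. Thus $\alpha(\gamma^{-1}S_Q)\geq\vol(\Gamma)/2$.

The lifts $\gamma^{-1}S_Q$ obtained in this way are distinct. Indeed, $\gamma^{-1}0$ is the only ideal vertex of $\FF$ to the right of $\gamma^{-1}S_Q$. So if $\gamma^{-1}S_Q=\gamma'^{-1}S_{Q'}$, then $\gamma'\gamma^{-1}$ fixes $0$ and maps $S_Q$ to $S_{Q'}$. This forces $Q=Q'$, and then $\gamma=\gamma'$ because a parabolic element preserves no geodesic. By (\ref{eq:volume}) we conclude that
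$$\Pav\gg\sum_{D^{2/5}\leq n\leq D^{9/20}}\rho_{-1}(n)\frac{\sqrt D}{n}.$$
The range contains $\gg\log D$ disjoint dyadic intervals, and we apply Lemma \ref{lem:genus} to each.
\end{proof}

\subsection{Equidistribution at all levels}
\begin{proof}[Proof of Theorem \ref{thm:level}]
Let $\theta>0$ be small in terms of $\eta$ and $\eps$. Propositions \ref{prop:osc} and \ref{prop:cusp} give
$$\sup_{z\in\FF}|\PP(z)/\PP_\infty-1|\ll_\theta D^{3\theta}\left(q^{-2/3}+D^{-1/2}\right).$$
Averaging over $z$, we get the same bound for $|\Pav/\PP_\infty-1|$. If $q\geq D^\eta$, this bound tends to $0$ as $D\to\infty$. Part (ii) follows.

For $q>D^{1/30}$, part (i) is a consequence of (ii). Let $q\leq D^{1/30}$. Up to a null set, $\TT$ is covered by two translates of $\FF_0$, and each of them is $\Gamma$-equivalent to a tile of $\FF$. By Lemmas \ref{lem:tiles} and \ref{lem:Stokes},
$$\int_\TT|\PP-\Pav|\,d\mu\ll|\nabla\PP|(\FF)\leq|\Cc|.$$
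Divide by $\Pav$ and apply Proposition \ref{prop:small}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HN}]
By \cite[Lem.\ 4.5]{NT}, the multiplicity function of $\FF_A(q)$ on $Y_0(q)$ equals $\PP(\CC_A(q),\FF_q)$ plus a non-negative constant. Summing over $A\in\mathfrak g$ gives $\PP+n$ for some $n\geq0$. Since
$$\left|\frac{\PP+n}{\Pav+n}-1\right|\leq\left|\frac{\PP}{\Pav}-1\right|,$$
both parts of Theorem \ref{thm:level} hold for $\PP+n$. The expression in the corollary is the mean of $(\PP+n)/(\Pav+n)$ over $\TT$, so it tends to $1$ by part (i).
\end{proof}

\end{document}
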